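\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\mor}{\mathrm{mor}}
\newcommand{\van}{\mathrm{van}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:\nolinkurl{#1}}}
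\title[Lawson--Massey torsion from hypersurface sections]{Lawson--Massey Torsion from Hypersurface Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
W.~Hu proved that a smooth projective eightfold carries a nonzero integral Lawson--Massey bracket with a value of order two that maps to zero in singular homology. His proof uses theorems of Totaro, Schreieder, and Alexandrou--Zhou on cycles modulo two. We give a short proof that needs none of them.

Our value is the Bockstein of an explicit class modulo two. The Lefschetz hyperplane theorem makes its singular realization vanish. A Noether--Lefschetz argument shows that one singular homology class separates it from the full indeterminacy. All three entries of the bracket are nonzero in singular homology, and the same proof gives examples with ample canonical bundle in every dimension at least eight.
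\end{abstract}
\maketitle

\section{Introduction}
Let \(X\) be a complex projective variety, and let \(\cZ_p(X)\) be its topological group of algebraic \(p\)-cycles. The Lawson homology groups and their cycle maps are
\[
 L_pH_k(X)=\pi_{k-2p}\cZ_p(X),\qquad
 \Phi=\Phi_{p,k}:L_pH_k(X)\longrightarrow H_k(X;\Z).
\]
When \(X\) is smooth, these groups are dual to morphic cohomology, which is the cohomology of a differential graded ring. Hu \cite{Hu} used this to define triple Massey brackets \(\br{x_1,x_2,x_3}_L\) on Lawson homology. His main theorem \cite[Theorem~1.4]{Hu} says that such a bracket can be nonzero while one of its values has order two and lies in the kernel of \(\Phi\). We reprove it using the classical topology of hypersurface sections.

\subsection*{The method}
A bracket with two-torsion outer entries and an even middle entry has a value of the form \(\beta\eta\), where \(\beta\) is the Bockstein and \(\eta\) is a morphic class modulo two. The singular realization of \(\beta\eta\) vanishes when that of \(\eta\) lifts to an integral \emph{singular} class. For \(\beta\eta\) itself to vanish, \(\eta\) must lift to an integral \emph{morphic} class, and such classes have restricted Hodge types. On a very general hypersurface of large even degree, we arrange that singular lifts exist but none has the permitted types. The indeterminacy also consists of Bocksteins, so the whole argument takes place in singular cohomology, one degree below the bracket.

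\subsection*{Earlier work and its role}
The proof in \cite{Hu} starts from Totaro's theorem that a very general abelian threefold has infinite Chow group modulo two \cite{Totaro}. It then applies Schreieder's injectivity theorem for products with an Enriques surface \cite{Schreieder} and the injectivity theorem of Alexandrou--Zhou for products with an elliptic curve \cite{AZ}. The indeterminacy is controlled by a specially constructed surface containing that curve. None of these four steps occurs here. We know of no other earlier proof; the sequel \cite{HuChow} treats motivic brackets that already vanish in Lawson homology.

From \cite{Hu} we take the definition of the bracket and the idea of placing twice a divisor between two torsion classes. The cochain identity in Lemma~\ref{lem:bockstein} is classical, and a version of it bounds the order of the value in \cite[Lemma~9.1]{Hu}. Using the monodromy of hypersurface sections to detect homologically trivial cycles is due to Griffiths \cite{Griffiths}. Schoen \cite{Schoen} adapted Griffiths' method to torsion cycles, and our argument is an odd-degree variant of that idea. The device of killing a torsion cohomology class with a divisible factor also appears in Soul\'e--Voisin \cite{SV}. Our contribution is the choice of examples and the observation that this classical mechanism controls the full Massey indeterminacy.

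\subsection*{Notation and conventions}
Varieties are smooth, connected, and projective over \(\C\). Coefficients are integral unless displayed, and a bar denotes reduction modulo two. We write \(v(\sigma)\) for the value of a cohomology class on a homology class, \(\times\) for cross products, and \(F^\bullet\) for the Hodge filtration. A bracket is \emph{nonzero} if zero is not one of its values.

\begin{theorem}[Integral torsion invisible to singular homology]\label{thm:main}
There are smooth complex projective surfaces \(S,T\) and a smooth complex projective threefold \(B\) such that the eightfold
\[
 X=S\times T\times B\times\PP^1
\]
carries classes \(x_1,x_2\in L_7H_{14}(X;\Z)\) and \(x_3\in L_5H_{10}(X;\Z)\), of morphic degrees \(2,2,6\), with vanishing adjacent products and
\[
 0\notin\br{x_1,x_2,x_3}_L\subset L_3H_7(X;\Z).
\]
Some value \(\xi\) of the bracket satisfies
\[
 \xi\neq0,\qquad 2\xi=0,\qquad \Phi_{3,7}(\xi)=0.
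\]
The class of the bracket modulo its full indeterminacy is nonzero, and it maps to zero in the singular homology Massey quotient. Moreover, \(\Phi(x_1),\Phi(x_2),\Phi(x_3)\) are all nonzero.
\end{theorem}

Without its last sentence this is \cite[Theorem~1.4]{Hu}. The last sentence is the refinement \cite[Theorem~11.2]{Hu}, proved there by perturbing the third class. Our factors differ from Hu's. We take \(T\) to be any Enriques surface, \(S=E\times\PP^1\) with \(E=\C/\Z[i]\), and \(B\) a complete intersection in \(T\times T\times E\).

If a product is not required, a single hypersurface in \(T\times T\times\PP^5\) suffices. This leads to the following statement.

\begin{theorem}[Examples with ample canonical bundle]\label{thm:ample}
For every \(d\geq8\), some \(d\)-fold with ample canonical bundle carries classes \(x_1,x_2\in L_{d-1}H_{2d-2}\) and \(x_3\in L_{d-3}H_{2d-6}\), all nonzero in singular homology, whose bracket in \(L_{d-5}H_{2d-9}\) is defined, is nonzero, and has a value of exact order two in the kernel of \(\Phi\).
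\end{theorem}

Section~\ref{sec:models} recalls the bracket. Section~\ref{sec:criterion} reduces the theorems to four conditions in singular cohomology. Sections~\ref{sec:ingredients}--\ref{sec:eightfold} prove Theorem~\ref{thm:main}, and Section~\ref{sec:ample} proves Theorem~\ref{thm:ample}. The last section records the limits of the method.

\section{Morphic cohomology and triple brackets}\label{sec:models}
\subsection{Standard properties}
Let \(X\) have dimension \(d\). We use the following facts. The first three make up the framework in which the bracket is defined.

\begin{enumerate}
\item[(M1)] \emph{Cochains and realization} \cite[Theorem~4.11, Proposition~5.6]{Heller}, \cite[Theorem~1.1]{Shipley}. The ring spectrum representing morphic cohomology yields a weight-graded associative differential graded ring \(\cC_X\) with \(H^m(\cC_X(q))=L^qH^m(X)\). We take a torsion-free model, so that \(\cC_X/2\) computes \(L^qH^m(X;\F_2)\) and there is an exact sequence
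\begin{equation}\label{eq:bockstein}
 L^qH^m(X)\longrightarrow L^qH^m(X;\F_2)
 \xrightarrow{\ \beta\ }L^qH^{m+1}(X)
 \xrightarrow{\ 2\ }L^qH^{m+1}(X).
\end{equation}
Pullbacks and the natural realization \(\cl:L^qH^m(X;R)\to H^m(X;R)\), for \(R=\Z,\F_2\), come from multiplicative maps of models. They commute with products, reduction, and \(\beta\), and they send values of brackets to values of brackets.

\item[(M2)] \emph{Duality} \cite{FLduality}. For \(0\leq q\leq d\) and \(m\leq2q\) there is an isomorphism
\(D_X:L^qH^m(X)\to L_{d-q}H_{2d-m}(X)\) with \(\Phi\circ D_X=\PD\circ\cl\), where \(\PD\) is Poincar\'e duality.

\item[(M3)] \emph{Divisors} \cite{FLcocycles}. One has \(L^1H^2(X)=\NS(X)\), and \(\cl\) is its inclusion in \(H^2(X)\).

\item[(M4)] \emph{Hodge types} \cite[Chapter~7]{FM}. Rationally, a class in \(\cl(L^qH^m(X))\) is supported on a closed algebraic subset of codimension at least \(m-q\). It is therefore a sum of Gysin images from resolutions of the components \cite[Corollaire~8.2.8]{Deligne}, and so it lies in \(F^{m-q}H^m(X;\C)\).
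\end{enumerate}

In both morphic and singular cohomology, the Leibniz rule gives
\begin{equation}\label{eq:linear}
 \beta(\theta\,\bar v)=\beta(\theta)\,v,\qquad
 \beta(\bar v\,\theta)=v\,\beta(\theta)
\end{equation}
for an integral class \(v\) and a class \(\theta\) modulo two. No sign is needed, since \(2\beta=0\).

\subsection{The bracket and its indeterminacy}
Let \(a,b\in L^1H^2(X)\) and \(c\in L^3H^6(X)\) satisfy \(ab=bc=0\). A \emph{defining system} consists of cocycles \(A,M,C\) representing \(a,b,c\), and cochains \(U_{12},U_{23}\) with \(dU_{12}=AM\) and \(dU_{23}=MC\). Its \emph{value} is
\begin{equation}\label{eq:value}
 [AU_{23}-U_{12}C]\in L^5H^9(X).
\end{equation}
As in any differential graded ring \cite{May}, the set \(\br{a,b,c}_{\mor}\) of all values is a coset of the \emph{full indeterminacy}
\begin{equation}\label{eq:indeterminacy}
 J=a\,L^4H^7(X)+L^2H^3(X)\,c.
\end{equation}
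Following \cite{Hu}, products and brackets are carried to Lawson homology by \(D_X\):
\[
 \br{D_Xa,D_Xb,D_Xc}_L=D_X\br{a,b,c}_{\mor}.
\]
Singular homology brackets are obtained in the same way from singular cochains and \(\PD\). In each theory the \emph{Massey quotient} is the target group modulo the full indeterminacy.

\section{A Bockstein value and its detection}\label{sec:criterion}
Let \(X\) have dimension \(d\geq5\), and fix classes
\[
 \alpha_1,\alpha_2\in L^1H^1(X;\F_2),\qquad
 h\in L^1H^2(X),\qquad y\in L^2H^4(X).
\]
Inside formulas in singular cohomology, the same letters denote their realizations. Put
\begin{equation}\label{eq:classes}
 a=\beta\alpha_1,\qquad b=2h,\qquad c=\beta(\alpha_2)\,y,\qquad
 \eta=\alpha_1\bar h\,\alpha_2\bar y\in L^5H^8(X;\F_2).
\end{equation}
Since \(2a=2c=0\), we have \(ab=bc=0\).

\begin{lemma}[The Bockstein value]\label{lem:bockstein}
The class \(\beta\eta\) is a value of \(\br{a,b,c}_{\mor}\). If this bracket contains zero, then
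\begin{equation}\label{eq:relation}
 \cl(\eta)=\bar v_0+\alpha_1\bar v_1+\alpha_2\bar v_2
 \quad\text{in }H^8(X;\F_2)
\end{equation}
for some \(v_0\in\cl(L^5H^8(X))\) and \(v_1,v_2\in H^7(X;\Z)\).
\end{lemma}
\begin{proof}
Let \(U,U'\) be integral cochains whose reductions represent \(\alpha_1\) and \(\alpha_2\bar y\). By the definition of \(\beta\) and \eqref{eq:linear}, we have \(dU=2A\) and \(dU'=2C\), where \(A,C\) are cocycles representing \(a,c\). Let \(G\) be a cocycle representing \(h\). Then \(M=2G\), \(U_{12}=UG\), and \(U_{23}=GU'\) complete a defining system, and
\[
 d(UGU')=2(AGU'-UGC)=2(AU_{23}-U_{12}C).
\]
The reduction of \(UGU'\) represents \(\eta\), so the value \eqref{eq:value} is \(\beta\eta\).

If the bracket contains zero, then \(\beta\eta\in J\). Write \(\beta\eta=au+u'c\) with \(u\in L^4H^7(X)\) and \(u'\in L^2H^3(X)\). By \eqref{eq:linear},
\[
 \beta\bigl(\eta-\alpha_1\bar u-\bar u'\alpha_2\bar y\bigr)=0.
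\]
By \eqref{eq:bockstein}, the class in parentheses is the reduction of an element of \(L^5H^8(X)\). Applying \(\cl\) gives \eqref{eq:relation}, with \(v_1=\cl(u)\) and \(v_2=\cl(u'y)\).
\end{proof}

\begin{proposition}[Detection by one homology class]\label{prop:criterion}
Suppose that there is a class \(\Sigma\in H_8(X;\Z)\) such that the following conditions hold.
\begin{enumerate}
\item[(a)] \(\beta\cl(\eta)=0\) in \(H^9(X;\Z)\).
\item[(b)] \(\cl(\eta)(\bar\Sigma)=1\).
\item[(c)] For \(j=1,2\), the class \(\alpha_j\cap\bar\Sigma\) is the reduction of a torsion class in \(H_7(X;\Z)\).
\item[(d)] \(v(\Sigma)=0\) for every rational class \(v\in F^3H^8(X;\C)\).
\end{enumerate}
Then \(\br{D_Xa,D_Xb,D_Xc}_L\subset L_{d-5}H_{2d-9}(X)\) does not contain zero. Its value \(\xi=D_X(\beta\eta)\) has exact order two, and \(\Phi(\xi)=0\). In particular, its class in the Lawson Massey quotient is nonzero and maps to zero in the singular one.
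\end{proposition}
\begin{proof}
Suppose that the bracket contains zero, and evaluate \eqref{eq:relation} on \(\bar\Sigma\). The left side gives \(1\), by (b). The term \(\bar v_0\) gives \(0\), by (M4) and (d). The term \(\alpha_j\bar v_j\) gives \(\bar v_j(\alpha_j\cap\bar\Sigma)\). This is \(0\) by (c), because an integral cohomology class vanishes on torsion homology classes. We have reached a contradiction.

Thus no value is zero. In particular \(\xi\neq0\), while \(2\xi=0\) by \eqref{eq:bockstein}. Finally, (M2) and (a) give \(\Phi(\xi)=\PD(\beta\cl(\eta))=0\). The two quotient classes are represented by \(\xi\) and \(\Phi(\xi)\), which proves the last assertion.
\end{proof}

\section{Geometric ingredients}\label{sec:ingredients}
\subsection{Hypersurfaces of even degree}
Let \(\iota:B\hookrightarrow V\) be a smooth ample divisor of dimension \(n\). The Lefschetz hyperplane theorem \cite[Chapter~1]{VoisinII} says that, with coefficients in \(\Z\) or \(\F_2\), the map \(\iota_*\) on \(H_k\) is bijective for \(k<n\) and surjective for \(k=n\). It also says that \(\iota^*\) is injective on \(H^k\) for \(k\leq n\).

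The second part of the next lemma is the usual Noether--Lefschetz argument, with coefficients in the countable field \(\Q(i)\subset\C\).

\begin{lemma}[Even hypersurfaces]\label{lem:hypersurface}
Let \(V\subset\PP^N\) have dimension \(n+1\geq3\). For every sufficiently large even \(m\), there is a smooth divisor \(\iota:B\hookrightarrow V\) in \(|\cO_V(m)|\) with the following properties.
\begin{enumerate}
\item If \(t\in H^{n+1}(V;\Z)\) and \(2t=0\), then \(\iota^*t=0\).
\item If \(\sigma\in H_n(B;\Z)\) and \(\iota_*\sigma\) is torsion, then \(v(\sigma)=0\) for every \(v\in H^n(B;\Q(i))\) that lies in \(F^1H^n(B;\C)\).
\end{enumerate}
\end{lemma}
\begin{proof}
Property (1) holds for every smooth member. Indeed, since \(m\) is even,
\[
 \iota_*(\iota^*t\cap[B])=m\,\bigl(t\cup c_1(\cO_V(1))\bigr)\cap[V]=0.
\]
The map \(\iota_*\) is injective on \(H_{n-1}(B;\Z)\), so \(\iota^*t=0\) by Poincar\'e duality.

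For (2), let \(H_{\van}\) be the kernel of the Gysin map \(H^n(B;\C)\to H^{n+2}(V;\C)\). We recall three facts from Picard--Lefschetz theory \cite[Chapters~2--3]{VoisinII}. The vanishing cycles of a Lefschetz pencil span \(H_{\van}\). They are conjugate up to sign under monodromy. For each vanishing cycle \(\nu\), the monodromy group contains a transformation \(v\mapsto v\pm(v\cdot\nu)\nu\).

The Gysin map sends \(H^{0,n}(B)\) to \(H^{1,n+1}(V)\). For large \(m\), adjunction gives
\[
 h^{0,n}(B)=h^0(K_B)\geq h^0(K_V(m))-h^0(K_V)>h^{1,n+1}(V).
\]
Hence, for every smooth member,
\begin{equation}\label{eq:not-F1}
 H_{\van}\not\subset F^1H^n(B;\C).
\end{equation}

Let \(\Omega\) be the universal cover of the space of smooth members of \(|\cO_V(m)|\). Identify the groups \(H^n(B_s;\C)\), for \(s\in\Omega\), by parallel transport. The subspaces \(F^1_s\) vary holomorphically \cite[Chapter~10]{VoisinI}. Thus, for each of the countably many classes \(v\) with coefficients in \(\Q(i)\), the set \(\{s:v\in F^1_s\}\) is a closed analytic subset of \(\Omega\). By Baire's theorem, some \(s_0\) lies in none of those that are proper. Put \(B=B_{s_0}\).

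A class \(v\) as in (2) now lies in \(W=\bigcap_{s\in\Omega}F^1_s\), which is a complex subspace stable under monodromy. Suppose that \(v\cdot\nu\neq0\) for a vanishing cycle \(\nu\). Then \(\nu\in W\) by the Picard--Lefschetz formula. By conjugacy \(W\) contains all vanishing cycles, contrary to \eqref{eq:not-F1}. So \(v\) is orthogonal to \(H_{\van}\). The Poincar\'e dual of \(\sigma\) belongs to \(H_{\van}\), because \(\iota_*\sigma\) is torsion. Therefore \(v(\sigma)=0\).
\end{proof}

\subsection{An Enriques surface and an elliptic curve}
Let \(T\) be any Enriques surface. Then \(H_1(T;\Z)=\Z/2\), and \(c_1(K_T)\) has exact order two in \(\NS(T)\) \cite[Chapter~VIII]{BHPV}. Let \(\lambda\) generate \(H_1(T;\Z)\). By (M3) and \eqref{eq:bockstein}, there is \(\alpha\in L^1H^1(T;\F_2)\) with \(\beta\alpha=c_1(K_T)\). Its realization, also written \(\alpha\), has nonzero Bockstein. It is therefore nonzero, and
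\begin{equation}\label{eq:alpha}
 \alpha(\bar\lambda)=1.
\end{equation}

Let \(E=\C/\Z[i]\). Let \(e_1,e_2\) be the basis of \(H^1(E;\Z)\) with \(dz=e_1+ie_2\), and let \(\mu_1,\mu_2\) be the dual basis of \(H_1(E;\Z)\). The imaginary part of \(d\bar z\times dz\) is an integral class of type \((1,1)\) on \(E\times E\). So there is \(\delta\in\NS(E\times E)\) with
\begin{equation}\label{eq:delta}
 \cl(\delta)=e_1\times e_2-e_2\times e_1.
\end{equation}

\subsection{The threefold}
Put \(P=T\times T\times E\), and let \(V\subset P\) be any smooth ample divisor. Choose a threefold \(B\subset V\) by Lemma~\ref{lem:hypersurface}, and let \(f:B\hookrightarrow P\) be the inclusion.

By two applications of the Lefschetz theorem, \(f_*\) is bijective on \(H_2\) with coefficients in \(\Z\) or \(\F_2\), and it is surjective on \(H_3\). Choose
\begin{equation}\label{eq:sigma}
 \sigma\in H_3(B;\Z)\quad\text{with}\quad
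 f_*\sigma=\lambda\times\lambda\times\mu_1.
\end{equation}
The right side is killed by two, and \(H_3(V;\Z)\cong H_3(P;\Z)\). Hence the image of \(\sigma\) in \(H_3(V;\Z)\) is torsion, and Lemma~\ref{lem:hypersurface}(2) applies to \(\sigma\).

\section{The eightfold}\label{sec:eightfold}
\subsection{The classes}
Put \(S=E\times\PP^1\), and reorder the factors:
\[
 X=S\times T\times B\times\PP^1\cong B\times E\times Q,
 \qquad Q=\PP^1\times\PP^1\times T.
\]
Let \(\alpha_1,\alpha_2\) be the pullbacks of \(\alpha\) by the two maps \(X\to B\subset P\to T\). Let \(h,h'\) be the pullbacks of the point classes of the two projective lines. Pull \(\delta\) back to \(X\) along \(B\times E\to E\times E\), where \(B\) maps to the last factor of \(P\), and put \(y=\delta h'\). Define \(a,b,c,\eta\) by \eqref{eq:classes}.

With \(\theta_j=\alpha\times\alpha\times\bar e_j\in H^3(P;\F_2)\), equation \eqref{eq:delta} gives
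\begin{equation}\label{eq:eta}
 \cl(\eta)=\bigl(f^*\theta_1\times\bar e_2+f^*\theta_2\times\bar e_1\bigr)
 \times\overline{hh'}.
\end{equation}
The detecting class is
\[
 \Sigma=\sigma\times\mu_2\times\kappa\in H_8(X;\Z),\qquad
 \kappa=[\PP^1\times\PP^1\times\pt]\in H_4(Q;\Z).
\]

\subsection{Verification of the four conditions}
\begin{lemma}\label{lem:check}
These classes satisfy conditions \textup{(a)--(d)} of Proposition~\ref{prop:criterion}.
\end{lemma}
\begin{proof}
(a) The restriction of \(\beta\theta_j\) to \(V\) is a class in \(H^4(V;\Z)\) killed by two. By Lemma~\ref{lem:hypersurface}(1), \(\beta f^*\theta_j=0\). The other factors in \eqref{eq:eta} are reductions of integral classes, so \(\beta\cl(\eta)=0\) by \eqref{eq:linear}.

(b) The second term of \eqref{eq:eta} vanishes on \(\bar\Sigma\), since \(e_1(\mu_2)=0\). The first has value \(\theta_1(f_*\bar\sigma)=1\), by \eqref{eq:alpha} and \eqref{eq:sigma}.

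(c) The projection formula gives
\[
 f_*(\alpha_1\cap\bar\sigma)=\overline{\pt\times\lambda\times\mu_1},\qquad
 f_*(\alpha_2\cap\bar\sigma)=\overline{\lambda\times\pt\times\mu_1}.
\]
Both are reductions of torsion classes. Since \(f_*\) is bijective on \(H_2\) for both coefficient rings, \(\alpha_j\cap\bar\sigma=\bar\tau_j\) for a torsion class \(\tau_j\in H_2(B;\Z)\). Thus \(\alpha_j\cap\bar\Sigma\) is the reduction of the torsion class \(\tau_j\times\mu_2\times\kappa\).

(d) Let \(v\in F^3H^8(X;\C)\) be rational. Restrict it to \(B\times E\times\PP^1\times\PP^1\times\pt\) and integrate over the two lines. This lowers Hodge types by \((2,2)\), so it gives a rational class \(u\in F^1H^4(B\times E;\C)\) with \(v(\Sigma)=u(\sigma\times\mu_2)\). Write the K\"unneth component of \(u\) in \(H^3(B;\Q)\otimes H^1(E;\Q)\) as
\[
 u_1\times e_1+u_2\times e_2
 =\tfrac12(u_1-iu_2)\times dz+\tfrac12(u_1+iu_2)\times d\bar z.
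\]
The \((0,4)\)-component of \(u\) is \(\frac12(u_1+iu_2)^{0,3}\times d\bar z\), and it vanishes because \(u\in F^1\). Hence \(u_1+iu_2\in F^1H^3(B;\C)\), and Lemma~\ref{lem:hypersurface}(2) gives \(u_1(\sigma)+iu_2(\sigma)=0\). Both \(u_j(\sigma)\) are rational, so both vanish. Therefore \(v(\Sigma)=\pm u_2(\sigma)=0\).
\end{proof}

\subsection{Lawson degrees and singular homology classes}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put \(x_1=D_Xa\), \(x_2=D_Xb\), \(x_3=D_Xc\), and \(\xi=D_X(\beta\eta)\). In dimension eight, (M2) converts degrees as follows:
\[
 \begin{array}{c|c|c}
 \text{class}&\text{morphic group}&\text{Lawson group}\\ \hline
 a,\ b&L^1H^2(X)&L_7H_{14}(X)\\
 c&L^3H^6(X)&L_5H_{10}(X)\\
 \beta\eta&L^5H^9(X)&L_3H_7(X).
 \end{array}
\]
Lemma~\ref{lem:check} and Proposition~\ref{prop:criterion} give every assertion but the last.

For the last one, recall that \(f^*\) is injective on integral cohomology in degrees at most three. The class \(\cl(a)\) restricts on \(B\) to \(f^*(c_1(K_T)\times1\times1)\neq0\). The class \(\cl(b)=2h\) has infinite order. The slant product of \(\cl(c)\) with \(\mu_2\) and with the line on which \(h'\) has degree one is \(\pm f^*(1\times c_1(K_T)\times e_1)\neq0\). By (M2), all three classes \(\Phi(x_j)\) are nonzero.
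\end{proof}

\begin{remark}
The factor \(T\) of \(Q\) only raises the dimension. Omitting it gives the same conclusions on the sixfold \(B\times E\times\PP^1\times\PP^1\), with the bracket in \(L_1H_3\).
\end{remark}

\section{Varieties with ample canonical bundle}\label{sec:ample}
\begin{proof}[Proof of Theorem~\ref{thm:ample}]
Apply Lemma~\ref{lem:hypersurface} to the ninefold \(V=T\times T\times\PP^5\), with \(m\) so large that \(K_V(m)\) is ample. The resulting eightfold \(\iota:Z\hookrightarrow V\) has ample canonical bundle. Let \(\alpha_1,\alpha_2\) come from the two copies of \(T\), let \(h\) come from the hyperplane class of \(\PP^5\), and put \(y=h^2\). Then
\[
 \cl(\eta)=\iota^*(\alpha\times\alpha\times\bar h^3).
\]
By the Lefschetz theorem, there is \(\Sigma\in H_8(Z;\Z)\) with \(\iota_*\Sigma=\lambda\times\lambda\times[\PP^3]\).

Conditions (a) and (d) of Proposition~\ref{prop:criterion} follow from the two parts of Lemma~\ref{lem:hypersurface}, and (b) follows from \eqref{eq:alpha}. The classes \(\iota_*(\alpha_j\cap\bar\Sigma)\) are the reductions of the torsion classes \(\pt\times\lambda\times[\PP^3]\) and \(\lambda\times\pt\times[\PP^3]\). Since \(\iota_*\) is bijective on \(H_7\) for both coefficient rings, (c) holds. The realizations of \(a,b,c\) are restrictions of nonzero classes of degrees \(2,2,6\) on \(V\), so they are nonzero. This settles \(d=8\).

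For \(d>8\), multiply \(Z\) by \(d-8\) curves of genus two, pull back the classes, and replace \(\Sigma\) by \(\Sigma\times\pt\). The canonical bundle stays ample, the three realizations stay nonzero, and conditions (a)--(d) persist.
\end{proof}

\section{Scope, dependencies, and remaining questions}\label{sec:scope}
Beyond the framework (M1)--(M3), the only fact about morphic cohomology used above is the bound (M4) on Hodge types. The geometric input is the Lefschetz theorems, Picard--Lefschetz theory, and the holomorphic variation of the Hodge filtration. No nondivisibility theorem for cycles and no form of the norm residue theorem is needed.

Theorem~\ref{thm:main} is an existence statement, and we prove it with a new example. We assert nothing about the particular bracket in \cite{Hu}, for which \(B\) is an abelian threefold. Nor do we recover the infinite independent families in the further results \cite[Theorems~1.5 and~1.6]{Hu}. Our detection takes place in the finite group \(H^8(X;\F_2)\), so it distinguishes only finitely many values on a given variety. Finally, our values are torsion, and they do not bear on Hu's question whether a rational Lawson--Massey bracket can be nonzero.

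\begin{thebibliography}{99}
\bibitem{AZ}
T.~Alexandrou and L.~Zhou,
\emph{Torsion higher Chow cycles modulo \(\ell\)},
\arxiv{2503.20004}, 2025.

\bibitem{BHPV}
W.~Barth, K.~Hulek, C.~Peters, and A.~Van de Ven,
\emph{Compact Complex Surfaces}, 2nd ed., Springer, Berlin, 2004.

\bibitem{Deligne}
P.~Deligne,
\emph{Th\'eorie de Hodge, III},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{44} (1974), 5--77.

\bibitem{FLcocycles}
E.~M.~Friedlander and H.~B.~Lawson, Jr.,
\emph{A theory of algebraic cocycles},
Ann. of Math. (2) \textbf{136} (1992), 361--428.

\bibitem{FLduality}
E.~M.~Friedlander and H.~B.~Lawson, Jr.,
\emph{Duality relating spaces of algebraic cocycles and cycles},
Topology \textbf{36} (1997), 533--565.

\bibitem{FM}
E.~M.~Friedlander and B.~Mazur,
\emph{Filtrations on the homology of algebraic varieties},
Mem. Amer. Math. Soc. \textbf{110} (1994), no.~529.

\bibitem{Griffiths}
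P.~A.~Griffiths,
\emph{On the periods of certain rational integrals, I, II},
Ann. of Math. (2) \textbf{90} (1969), 460--495 and 496--541.

\bibitem{Heller}
J.~Heller,
\emph{Motivic strict ring spectra representing semi-topological cohomology theories},
Homology Homotopy Appl. \textbf{17} (2015), no.~2, 107--135.

\bibitem{Hu}
W.~Hu,
\emph{A secondary multiplicative structure on Lawson homology},
\arxiv{2609.30022}, 2026; also listed as \emph{Massey products and nonformality in Lawson homology}.

\bibitem{HuChow}
W.~Hu,
\emph{Secondary Chow invariants beyond Lawson--Massey products},
\arxiv{2610.27557}, 2026.

\bibitem{May}
J.~P.~May,
\emph{Matric Massey products},
J. Algebra \textbf{12} (1969), 533--568.

\bibitem{Schoen}
C.~Schoen,
\emph{Some examples of torsion in the Griffiths group},
Math. Ann. \textbf{293} (1992), 651--679.

\bibitem{Schreieder}
S.~Schreieder,
\emph{Infinite torsion in Griffiths groups},
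J. Eur. Math. Soc. \textbf{27} (2025), 2571--2601.

\bibitem{Shipley}
B.~Shipley,
\emph{\(H\Z\)-algebra spectra are differential graded algebras},
Amer. J. Math. \textbf{129} (2007), 351--379.

\bibitem{SV}
C.~Soul\'e and C.~Voisin,
\emph{Torsion cohomology classes and algebraic cycles on complex projective manifolds},
Adv. Math. \textbf{198} (2005), 107--127.

\bibitem{Totaro}
B.~Totaro,
\emph{Complex varieties with infinite Chow groups modulo 2},
Ann. of Math. (2) \textbf{183} (2016), 363--375.

\bibitem{VoisinI}
C.~Voisin,
\emph{Hodge Theory and Complex Algebraic Geometry I},
Cambridge Studies in Advanced Mathematics, vol.~76, Cambridge University Press, 2002.

\bibitem{VoisinII}
C.~Voisin,
\emph{Hodge Theory and Complex Algebraic Geometry II},
Cambridge Studies in Advanced Mathematics, vol.~77, Cambridge University Press, 2003.
\end{thebibliography}
\end{document}
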